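\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Kb}{\overline{K}}

\title{Torsion points on Drinfeld modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Given two points $x$ and $y$ on a smooth projective curve $X$, one can ask
for a rational function whose only zero is at $x$ and whose only pole is
at $y$. Such a function exists precisely when $x-y$ has finite order in the
Jacobian. The classes of the resulting equivalence relation are called
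{\em torsion packets}. In characteristic zero and genus at least two,
Raynaud \cite{Ra} showed that every packet is finite. Over the algebraic
closure of a finite field, on the other hand, the whole curve is a single
packet. Finiteness returns for non-isotrivial curves over function fields,
where Looper, Silverman, and Wilms \cite{LSW} have even bounded the size of
a packet in terms of the genus.

None of these theorems says which points a given packet contains.
On a modular curve the cusps lie in one packet, and the natural problem is
to find its other members. For the classical curves $X_0(N)$ of prime
level, Coleman, Kaskel, and Ribet \cite{CKR} conjectured that the only
possibilities are hyperelliptic branch points. This was proved by Baker
\cite{Ba} and by Tamagawa \cite{Ta}. Ribet later gave a proof based on his
notion of an almost rational point \cite{RK}, \cite{BR}.

We consider the same problem over function fields. Let $q$ be a power of a
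prime $p$, let $A=\F_q[T]$ and $K=\F_q(T)$, and identify non-zero ideals of
$A$ with their monic generators. The Drinfeld modular curve $X_0(\fn)$ is
the compactified moduli space of rank two Drinfeld modules with a cyclic
submodule of order $\fn$. Its {\em cuspidal packet} is the packet containing
the cusps, taken over an algebraic closure $\Kb$ of $K$.

The best result known to us is due to P\'al (\cite{Pa2}, Theorem 1.9). It
concerns a prime level $\fp$, and those points of the cuspidal packet whose
order, relative to a cusp, is prime to $p$. If $\deg\fp\geq 4$, these are
just the cusps. If $\deg\fp=3$, they are the points of
$X_0(\fp)(\overline{\F}_q(T))$, together with the Weierstrass points when
$p\neq 2$. The restriction on the order leaves out a great deal. The
Jacobian is ordinary, so it has as much $p$-power torsion as possible, and
this torsion can be inseparable over $K$ and ramified at places of good
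reduction. Our first two theorems remove the restriction and give the whole
packet for every $q$ and every prime level of genus at least two.

\begin{thm}\label{prime}
If $\fp$ is a prime of degree at least $4$, the cuspidal packet of
$X_0(\fp)$ consists of the two cusps.
\end{thm}

\begin{thm}\label{cubic}
Let $\fn$ be squarefree of degree $3$. Then $X_0(\fn)$ is the curve of
bidegree $(q+1,2)$ in $\PP^1\times\PP^1$ with affine equation
\begin{equation}\label{model}
(v-u)(v-u^q)(v-T)=\fn(v).
\end{equation}
Its cuspidal packet consists of the hyperelliptic branch points and the
eight points where $u=\infty$ or $\fn(u)=0$. Thus the packet has $2q+10$
elements if $q$ is odd and $q+9$ if $q$ is even.
\end{thm}

When $\fn$ is prime, six of these eight points are not cusps. They are
defined over $\F_{q^3}(T)$, and nothing like them occurs at prime level in
the classical case. For general levels we prove the following.

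\begin{thm}\label{composite}
The cuspidal packet of $X_0(\fn)$ consists of the cusps alone in each of the
following cases:

(a) $\fn$ has a prime factor of degree at least $4$;

(b) $q$ is odd and $\fn$ has a squarefree factor of degree at least $4$;

(c) $\fn$ lies outside a certain finite set depending only on $q$.
\end{thm}

The same conclusion follows for $X_1(\fn)$ and $X(\fn)$, since a map of
curves carries packets into packets. For odd $q$, every squarefree level is
now accounted for. We will see that (b) is false for $q=2$. We do not
determine the finite set in (c).

Theorem~\ref{prime} comes from combining the Galois-theoretic method of
\cite{RK} and P\'al's results on the Eisenstein ideal with one further
observation: a single operator annihilates both the Eisenstein torsion and
{\em all} of the $p$-power torsion. This gives a divisor of degree two that
moves, which is no contradiction on a hyperelliptic curve. For
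Theorem~\ref{cubic} we therefore compute a height instead.

\section{Torsion points at degenerate places}

Points are taken over $\Kb$ throughout. The absolute Galois group of $K$
acts on them, since an automorphism of the separable closure $K^s$ extends
uniquely to $\Kb$. A {\em Frobenius element} at a place means any element of
a decomposition group that induces the arithmetic Frobenius.

Let $J$ be an abelian variety over $K$ with purely toric reduction at a
place $\nu$. Its uniformization has the form
$J(\overline{K}_\nu)=G(\overline{K}_\nu)/\Lambda$, where the torus $G$ and
the lattice $\Lambda$ are split by an unramified extension.

\begin{lem}\label{toric}
(a) If $\sigma$ lies in an inertia group at $\nu$, then $(\sigma-1)^2$ kills
$J(\Kb)_{\rm tor}$.

(b) If $G$ is split, $\nu$ has degree one, and $\sigma$ is a Frobenius
element at $\nu$, then $(\sigma-1)(\sigma-q)$ kills $J(\Kb)_{\rm tor}$.

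(c) There is an isomorphism $J(\Kb)[p^\infty]\simeq\Lambda\otimes\Q_p/\Z_p$
compatible with the decomposition group and with endomorphisms of $J$.
\end{lem}

{\em Proof.} Consider the exact sequence
$$0\to G(\overline{K}_\nu)_{\rm tor}\to J(\Kb)_{\rm tor}\to
\Lambda\otimes\Q/\Z\to 0.$$
All roots of unity lie in $\overline{\F}_q$. So inertia acts trivially on
both ends, and in case (b) a Frobenius element acts on them by $q$ and by
$1$. The left-hand term has no $p$-torsion, which gives (c).

\smallskip

Thus inertia is unipotent even on torsion of order divisible by the
residue characteristic. Ribet's argument on almost rational points
(\cite{RK}, Lemmas 1 and 4) then applies with no condition on the order.

\begin{lem}\label{inertia}
Let $X/K$ be a curve of genus at least two whose Jacobian has purely toric
reduction at $\nu$. Let $x$ be in the packet of a point $c\in X(K)$. If $x$
is not a hyperelliptic branch point, then every inertia group at $\nu$
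fixes $x$.
\end{lem}

{\em Proof.} From $(\sigma-1)^2(x-c)\sim 0$ we get
$\sigma x+\sigma^{-1}x\sim 2x$. The divisor $2x$ does not move, so
$\sigma x=x$.

\smallskip

We also need the standard formula for the N\'eron--Tate height of a
difference of two points, in the case where that height vanishes.

\begin{lem}\label{height}
Let $\cX\to S$ be a regular semistable fibration over a smooth projective
curve over an algebraically closed field, with relative dualizing sheaf
$\omega$. Let $x,x'$ be sections whose difference is torsion on the generic
fibre. Then
$$\omega\cdot x+\omega\cdot x'+2\,x\cdot x'=\sum_{s\in S}r_s,$$
where $r_s$ is the effective resistance between the components met by $x$
and $x'$ in the dual graph of $\cX_s$, each edge having resistance one.
\end{lem}

{\em Proof.} There is a vertical $\Q$-divisor $\Phi$ such that $x-x'+\Phi$
is numerically trivial. Intersecting with the components of $\cX_s$ shows
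that the coefficients of $\Phi$ are the potentials of a unit current flowing
from $x$ to $x'$. Hence $(x-x')\cdot\Phi=\sum r_s$, and so
$-(x-x')^2=\sum r_s$. Now apply adjunction.

\section{Background on Drinfeld modular curves}

Write $J_0(\fn)$ for the Jacobian of $X_0(\fn)$, $T_\fl$ for the Hecke
correspondence at a prime $\fl\nmid\fn$, and $w_\fm$ for the Atkin--Lehner
involutions. Put $|\fl|=q^{\deg\fl}$. The cusps $0$ and $\infty$ will be
denoted by $c_0$ and $c_\infty$, to distinguish them from places of $K$. We
will rely on the following known results.

\medskip
(1) The cusps lie in a single packet \cite{Ge2}. If $\fn$ is a product of
$s$ distinct primes, there are $2^s$ cusps. They are $K$-rational, and the
Atkin--Lehner group permutes them simply transitively \cite{Ge1}.

\medskip
(2) The curve $X_0(\fn)$ has good reduction at each $\fl\nmid\fn$, the
reduction being the corresponding moduli curve. A Frobenius element $\sigma$
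at $\fl$ satisfies $T_\fl=\sigma+|\fl|\sigma^{-1}$ on torsion of order prime
to $p$. At $\infty$, the Jacobian has split purely toric reduction
\cite{Dr}, \cite{GR}.

\medskip
(3) For squarefree $\fn$, the genus is $0$ if $\deg\fn\leq2$ and $q$ if
$\deg\fn=3$ \cite{Ge1}. In degree $3$ the curve is hyperelliptic, with
involution $w_\fn$. For squarefree $\fn$ of larger degree it has genus at
least $3$ and is not hyperelliptic \cite{Sc}.

\medskip
(4) Let $\fn=\fp\fm$ with $\fp\nmid\fm$ prime. The fibre at $\fp$ consists
of two copies of $X_0(\fm)$, each defined over $A/\fp$, crossing at the
supersingular points. The involution $w_\fp$ exchanges the copies and
permutes the crossings in the same way as Frobenius. If $\deg\fp$ is even,
all crossings have thickness one (\cite{Ge1}, section 5; \cite{PW},
section 5).

When $X_0(\fm)$ has genus zero, the reduction of $J_0(\fn)$ is therefore
purely toric. Its lattice $\Lambda$ is the first homology of the dual graph,
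and {\em Frobenius acts on $\Lambda$ as $-w_\fp$}.

\medskip
(5) Let $\fp$ be a prime of degree $d\geq 3$. The Eisenstein ideal,
generated by the $T_\fl-|\fl|-1$ for $\fl\neq\fp$, has index
$(q^d-1)/(q-1)$ in the Hecke algebra if $d$ is odd, and $(q^d-1)/(q^2-1)$ if
$d$ is even (\cite{Pa1}, Theorem 1.2). The involution $w_\fp$ acts by $-1$
on the torsion points of $J_0(\fp)(K^s)$ killed by this ideal (\cite{Pa2},
Corollary 3.7).

\medskip
(6) Let $x=(\phi,G)$ be a point for which $\phi$ has complex multiplication
by an order in a separable quadratic extension $L/K$. Then $\infty$ does not
split in $L$. Since $x$ is uniformized by an element of $L$, it is fixed by
every decomposition group of $L$ at $\infty$. Suppose also that a prime
$\fp$ not dividing the conductor splits as $\fP\overline{\fP}$, and that the
$\fp$-part of $G$ is $\phi[\fP^m]$ with $m\geq1$. Then any Galois element
that is non-trivial on $L$ moves $x$, because it exchanges $\fP$ and
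$\overline{\fP}$.

\medskip
(7) When the genus is at least two, the cuspidal packet is finite
\cite{LSW}; the curve is non-isotrivial by (2). For fixed $q$, the gonality
of $X_0(\fn)$ over $\Kb$ tends to infinity with $\deg\fn$ \cite{CKK}.

\section{Prime levels}

Theorem~\ref{prime} rests on the following relation.

\begin{thm}\label{relation}
Let $\fp$ be a prime of degree $d\geq3$, and let $x$ be a point of the
cuspidal packet of $X_0(\fp)$ that is not a hyperelliptic branch point. If
$\sigma$ is a Frobenius element at $\fp$, then
$$\sigma x+w_\fp x\sim c_0+c_\infty.$$
\end{thm}

Indeed, for $d\geq4$ the curve is not hyperelliptic. The two divisors are
then equal, so $x$ is a cusp.

To prove Theorem~\ref{relation}, write the class of $x-c_\infty$ as $a+b$,
where the order of $a$ is prime to $p$ and the order of $b$ is a power of
$p$. We treat $a$ in a form that will be used again in the last section.

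\begin{lem}\label{eis}
Let $\fn$ be a prime of degree at least $3$ or a product of two distinct
primes of degree $2$. Let $x$ be in the cuspidal packet of $X_0(\fn)$ and
not a hyperelliptic branch point. Then $a$ is defined over
$\overline{\F}_q(T)$, and $T_\fl a=(|\fl|+1)a$ for all $\fl\nmid\fn$.
\end{lem}

{\em Proof.} By (2) and (4), the reduction is purely toric at every bad
place. Lemma~\ref{inertia} shows that inertia at these places fixes $x$, and
hence fixes $a$. At the good places $a$ is unramified because its order is
prime to $p$. Since $\PP^1$ is geometrically simply connected, $a$ is
defined over $\overline{\F}_q(T)$.

Let $F$ be the Frobenius automorphism of $\overline{\F}_q(T)/K$. It is
induced by a Frobenius element at $\infty$, so $(F-1)(F-q)a=0$ by
Lemma~\ref{toric}(b). It follows that $(F^m-1)(F^m-q^m)a=0$ for every $m$.
Taking $m=\deg\fl$, we find
$$T_\fl a=(F^m+q^mF^{-m})a=(1+q^m)a.$$

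{\em Proof of Theorem~\ref{relation}.} By Lemma~\ref{eis} and (5), we have
$w_\fp a=-a$, and $a$ is killed by $1+q+\cdots+q^{d-1}$. Since $F$ acts on
$(F-1)a$ as multiplication by $q$,
$$\sigma a-a=(F^d-1)a=(1+q+\cdots+q^{d-1})(F-1)a=0.$$
So $\sigma+w_\fp$ kills $a$. By Lemma~\ref{toric}(c) and (4), it also kills
every point of $p$-power order, in particular $b$. Hence
$(\sigma+w_\fp)(x-c_\infty)\sim0$, as required.

\section{Levels of degree three}

In this section $\fn=T^3+n_1T^2+n_2T+n_3$ is squarefree, $X=X_0(\fn)$,
$w=w_\fn$, and $k=\overline{\F}_q$. Put
$$H(z)=\fn(z)-(z-u)(z-u^q)(z-T).$$
This polynomial is quadratic in $z$, with leading coefficient
$\lambda=u+u^q+T+n_1$. Let $C\subset\PP^1\times\PP^1$ be the curve $H(v)=0$.
(The discriminant of $H$ is the symmetric polynomial attached to the
addition law on the elliptic curve $y^2=\fn(z)$. Kontsevich \cite{Ko} uses
it to describe Hecke operators on the line with four marked points.)

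\begin{lem}\label{equation}
The curves $C$ and $X$ are isomorphic over $K$. The same holds after $T$ is
specialized to any $\theta\in k$ with $\fn(\theta)\neq0$. At every cusp,
either $u=\infty$ or $\fn(u)=0$.
\end{lem}

{\em Proof.} We construct level structures by means of Anderson's motives
\cite{An}. Work over $\Kb$, or over $k$ in the specialized case. Let $C'$ be
a reduced irreducible component of $C$ dominating the $u$-line, and let $M$
be its function field. Factor $H(z)=\lambda(z-v)(z-v')$ over $M$, and set
$$P=(z-T)(z-u^q)+\lambda(z-v),\qquad Q=(z-T)(z-u)+\lambda(z-v').$$
Multiplying out, and using $(z-T)(z-u)(z-u^q)\equiv-H(z)$, we get
$$PQ\equiv D\,(z-T)\pmod{\fn(z)},\qquad D=\lambda(v-u^q)(u-v').$$
If $D'$ is obtained from $D$ by exchanging $v$ and $v'$, then
\begin{equation}\label{norm}
DD'=H(u)H(u^q)=\fn(u)^{q+1},
\end{equation}
so $D\neq0$. Let a superscript $(q)$ mean that the coefficients of a
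polynomial in $z$ are raised to the $q$-th power. The polynomials $P$ and
$Q$ are monic, with linear coefficients $u+n_1$ and $u^q+n_1$. Hence
$Q-P^{(q)}\in M$, and we can define a Drinfeld module by
$$\phi_T=T+D^{-1}(Q-P^{(q)})\tau+D^{-1}\tau^2.$$

Let $\tau$ act on $R=M[z]/\fn(z)$ by $f\mapsto Pf^{(q)}$. Then
$\phi_T\cdot1=T+D^{-1}PQ=z$. The map $M\{\tau\}\to R$, $f\mapsto f\cdot 1$,
is therefore surjective and turns right multiplication by $\phi_T$ into
multiplication by $z$. Its kernel is a left ideal $M\{\tau\}\iota$ with
$\deg_\tau\iota=3$. This ideal is stable under right multiplication by
$\phi_T$, and it contains $\phi_f$ exactly when $\fn\mid f$. So $\ker\iota$
is a cyclic submodule of order $\fn$, and we obtain a rational map
$C'\to X$.

Conversely, $(\phi,\iota)$ determines $R=M\{\tau\}/M\{\tau\}\iota$ with its
generator $1$, and hence determines $P=\tau\cdot1$, rationally over any
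field of definition. An isomorphism of pairs multiplies $P$ by a scalar.
Since $P$ is monic and its coefficients determine $u$ and $v$, the map is
birational. Thus $C'$ has geometric genus $q$. But $q$ is the arithmetic
genus of $C$, and a proper component would have smaller arithmetic genus.
So $C=C'$ is smooth and isomorphic to $X$, by a map defined over the ground
field.

Finally, $\lambda v$ and $\lambda v'$ are regular wherever $u$ is finite,
and therefore so are $P$, $Q$, $D$, and $D'$. By equation \eqref{norm},
$\phi$ specializes to a Drinfeld module of rank two if in addition
$\fn(u)\neq0$. This proves the assertion about cusps.

\smallskip

The function $u$ has degree two, so $w$ exchanges $v$ and $v'$. In terms of
$y=-\lambda(v-T)$, the equation becomes
\begin{equation}\label{weier}
y^2+\beta y+\fn(T)\lambda=0,\qquad \beta=(T-u)(T-u^q)-\fn'(T).
\end{equation}
There are $2q+2$ branch points if $q$ is odd. If $q$ is even, they lie over
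the $q+1$ distinct zeros of $\beta$. A branch point $x$ satisfies
$2x\sim c_0+c_\infty$, so it belongs to the cuspidal packet.

Call a point {\em special} if $u=\infty$ or $\fn(u)=0$. Over $u=\infty$ we
have $v=T$ or $v=\infty$. Over a root $e$ of $\fn$, one solution is $v=e$.
It is a simple root of $H$ because $H'(e)=\fn'(e)$, and if $e\notin\F_q$ the
other root is $v=e^q$. So there are eight special points, none of them a
branch point. By counting and fact (1), the cusps are exactly the special
points with $u\in\PP^1(\F_q)$.

For a root $e\notin\F_q$, let $x_e$ be the point $u=v=e$. The fibre of $v$
over $e^q$ is $x_{e^q}+q\,wx_e$, while its fibre over $T$ is $q+1$ times a
cusp. In $J_0(\fn)(\Kb)\otimes\Q$, with a cusp as origin, this says that
$x_{e^q}=qx_e$. Iterating gives $(q^6-1)x_e=0$. Hence all the special points
belong to the cuspidal packet.

\smallskip

To show that there is nothing else, we need the bad fibres over $k(T)$.
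Write $H=\lambda z^2+\lambda_1z+\lambda_2$. The coefficients are sections of
$\cO(q+1,1)$ on $\PP^1_u\times\PP^1_T$, so the equation
$Y^2+\lambda_1Y+\lambda\lambda_2=0$, with $Y=\lambda v$, defines a finite
double cover
$$\cC\to\PP^1_u\times\PP^1_T.$$
It is given by equation \eqref{weier} for finite $T$, and by $H(v)=0$
wherever the three coefficients have no common zero. Its dualizing sheaf
relative to $\PP^1_T$ is the pull-back of $\cO(q-1,1)$. By
Lemma~\ref{equation}, its fibres are smooth except at four places, namely
$\infty$ and the roots of $\fn$.

\begin{lem}\label{fibres}
Each of the four bad fibres of $\cC$ consists of two copies of the $u$-line,
exchanged by $w$ and crossing transversally at $q+1$ points. A crossing has
thickness $q+1$ if $u=\infty$ or $\fn(u)=0$ there, and thickness $1$
otherwise.
\end{lem}

{\em Proof.} Near a node of a family $E=0$ over $k[[\pi]]$, the two partial
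derivatives of $E$ vanish along a unique section. The thickness is the order
of $E$ along this section, in every characteristic.

First let $e,e',e''$ be the roots of $\fn$, and put $\pi=T-e$. The fibre of
equation \eqref{weier} is $y(y+\beta)=0$, and
$\beta=(e-u)(e-u^q)-\fn'(e)$ has $q+1$ simple zeros. At each of them $T-u^q$
is a unit. The critical section is given by
$$y=\fn(T)/(T-u^q),\qquad \beta=-2y.$$
The identity $H(u^q)=\fn(u)^q$ reads
$\fn(T)+\beta(T-u^q)+\lambda(T-u^q)^2=\fn(u)^q$. It shows that the critical
value is
$$\fn(T)\,\fn(u)^q/(T-u^q)^2.$$
So the thickness is $1$ unless the node lies over a root of $\fn$. That root
cannot be $e$. If it is $e'$, then $\beta=0$ forces $e'^q=e''$, and the
equation $\beta=-2y$ becomes
$$(e'-u)(T-e'')\equiv\pi(e'-e'')\pmod{\pi^2}.$$
Thus $\fn(u)$ has order one along the section, and the thickness is $q+1$.

Next put $\pi=1/T$. The equation is
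$$(v-u)(v-u^q)(1-\pi v)+\pi\fn(v)=0.$$
The components $v=u$ and $v=u^q$ cross transversally over $\PP^1(\F_q)$. At
a finite crossing, the critical section satisfies $v=u^q$ and
$(v-u)(1-\pi v)+\pi\fn'(v)=0$, and the critical value is $\pi\fn(u)^q$. If
$\fn(u)$ vanishes at the crossing, the second equation shows that $u^q-u$,
and hence $\fn(u)$, has order one. This gives the stated thicknesses.

At the remaining crossing, in the coordinates $U=1/u$ and $V=1/v$, the
equation is
$$(V-U)(V-\pi)+U^q\bigl(U+\pi-V+\pi U(n_1+n_2V+n_3V^2)\bigr)=0.$$
Along the critical section, $U\equiv V\equiv\pi$ modulo $\pi^q$. The first
term then has order at least $2q$ and the second has order exactly $q+1$.
This proves the lemma.

\smallskip

Each bad fibre thus has a metrized dual graph with two vertices joined by
$q+1$ edges. We call an edge {\em short} if its length is $1$ and {\em long}
if its length is $q+1$. At a finite place there are at most two long edges.

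\smallskip

{\em Proof of Theorem~\ref{cubic}.} Let $x\in X(\Kb)$ with $x\neq wx$.
Choose a smooth projective curve $S$, finite of degree $n$ over $\PP^1_T$,
over whose function field $x$ is defined. We do not assume separability. Let
$nh$ be the degree of $u(x):S\to\PP^1$, and let $\cX$ be the minimal
desingularization of $\cC\times_{\PP^1_T}S$. Then
\begin{equation}\label{omega}
\omega\cdot x=\omega\cdot wx=n\bigl((q-1)h+1\bigr).
\end{equation}

For a point $s\in S$ above a bad place, let $m_s$ be its ramification index
divided by $n$, so that $\sum m_s=4$. The point $x$ determines a point of
the metrized graph at $s$. Say that it lies on an edge of length $\ell_s$,
at distance $t_s\leq\ell_s/2$ from the nearer end. If it is a vertex, we
assign it to a short edge whenever there is one. The point $wx$ lies
symmetrically on the same edge.

Let $\Gamma\subset\PP^1\times S$ be the graph of $u(x)$, so that
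$\Gamma^2=2nh$. Its pull-back to $\cX$ is $x+wx+Z$, with $Z$ supported on
the exceptional chains, and it is orthogonal to every exceptional curve.
Hence, along the chain met by $x$ and $wx$, the multiplicity of $Z$
increases by one at each step from either end until one of these sections is
reached, and is constant between them. So $x\cdot Z=n\sum m_st_s$.
Intersecting the pull-back with $x$ now gives
\begin{equation}\label{xwx}
x\cdot wx=n\Bigl((q+1)h+1-\sum m_st_s\Bigr).
\end{equation}

Let $R_s$ be the resistance of the other $q$ edges in parallel. The
resistance between $x$ and $wx$ in the metrized graph is
$$\rho_s=(\ell_s-2t_s)-\frac{(\ell_s-2t_s)^2}{\ell_s+R_s}.$$
Suppose now that $x$ is in the cuspidal packet. Then $x-wx$ is torsion, and
Lemma~\ref{height} says that
\begin{equation}\label{balance}
2\,\omega\cdot x+2\,x\cdot wx=n\sum m_s\rho_s.
\end{equation}
Substituting equations \eqref{omega} and \eqref{xwx}, we obtain
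$$4qh+4=\sum m_s\Bigl(\ell_s-\frac{(\ell_s-2t_s)^2}{\ell_s+R_s}\Bigr).$$

Assume also that $x$ is not special. At a node $\xi\eta=\pi^\ell$ through
which $x$ passes, the functions $\xi,\eta,\pi$ have valuations $t,\ell-t,1$
at $x$, up to exchanging $\xi$ and $\eta$. Every function vanishing at the
node therefore has valuation at least $\min(t,1)$. Apply this to a local
parameter on the $u$-line at one of the four special values of $u$. These
four values pull back to an effective divisor of degree $4nh$ on $S$, so
Lemma~\ref{fibres} gives
$$4h\geq\sum_{\ell_s=q+1}m_s\min(t_s,1).$$
Combining the last two displays yields $\sum m_s\epsilon_s\leq0$, where
$$\epsilon_s=\frac{(\ell_s-2t_s)^2}{\ell_s+R_s}-
\begin{cases}q(1-t_s)&\mbox{if the edge is long and }t_s<1,\\
0&\mbox{otherwise.}\end{cases}$$

We claim that every $\epsilon_s$ is non-negative. In the second case this is
clear, and $\epsilon_s=0$ implies $\rho_s=0$. Consider the first case, and
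drop the subscript. We have $R\leq(q+1)/q$, so $q(\ell+R)\leq(q+1)^2$. If
$q\geq3$, then
$$(q+1-2t)^2\geq(q+1)^2(1-t/2)^2\geq(q+1)^2(1-t).$$
Thus $\epsilon\geq0$. Equality requires that $t=0$ and that all the edges be
long. This can happen only above $\infty$, and then $\rho=1$. If $q=2$, every
bad fibre has a short edge, because a squarefree cubic over $\F_2$ cannot
vanish at both $0$ and $1$. So $R<1$ and $q(\ell+R)<8$. Since
$$(3-2t)^2-8(1-t)=(1-2t)^2\geq0,$$
we get $\epsilon>0$. This proves the claim.

All the $\epsilon_s$ must therefore vanish, and by the cases of equality
$\sum m_s\rho_s\leq1$. On the other hand, equations \eqref{omega} and
\eqref{balance}, together with $x\cdot wx\geq0$, give $\sum m_s\rho_s\geq2$.
This contradiction completes the proof.

\section{Composite levels}

We turn to Theorem~\ref{composite}. A degeneracy map
$X_0(\fn)\to X_0(\fm)$ sends non-cuspidal points of the cuspidal packet to
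points of the same kind. So the conclusion for one level implies it for all
multiples of that level, a reduction also used in \cite{Ba}. In particular,
(a) follows from Theorem~\ref{prime}.

\smallskip

{\em Proof of (b).} Let $q$ be odd. In view of (a), two kinds of level
remain to be treated. The first is a product of two distinct quadratic
primes. The second is $\fn=\fm\fp$, where $\fm$ is a squarefree cubic,
$\fp\nmid\fm$ is prime, and $\deg\fp$ is odd if $\fm$ has a quadratic prime
factor. In both cases $X=X_0(\fn)$ is not hyperelliptic. Suppose that $x$ is
a non-cuspidal point of its cuspidal packet.

In the first case, let $\fp$ be one of the two primes, and let $\sigma$ be a
Frobenius element at $\fp$. Write $x-c_\infty=a+b$ as in section 3. Again
$\sigma+w_\fp$ kills $b$, so the class of $\sigma x+w_\fp x$ is defined over
$K^s$. This class contains only one effective divisor, so the divisor itself
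is defined over $K^s$. An inseparable point would have degree at least
$p>2$, and therefore $x\in X(K^s)$. By Lemma~\ref{inertia}, $x$ is
unramified at $\fp$.

The model at $\fp$ is regular, and its fibre consists of two rational curves
crossing at $q^2+1$ points. So $x$ reduces to a smooth point $\bar x$.
Moreover, the Jacobian has toric reduction with component group of order
$q^2+1$, so it has no $p$-torsion over the maximal unramified extension of
$K_\fp$. Thus $b=0$. For $\fl$ of degree one, Lemma~\ref{eis} now gives
$$T_\fl x\sim(q+1)x.$$
We finish with an argument of Ogg \cite{Og}. A section of
$\cO((q+1)\bar x)$ on the fibre is constant on one component. On the other
it is a function of degree at most $q+1$ taking the same value at $q^2+1$
points, so it is constant there too. By semicontinuity $(q+1)x$ does not
move, and $T_\fl x=(q+1)x$ as divisors. The Drinfeld module underlying $x$
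then has $q+1$ endomorphisms of norm $\fl$ with distinct kernels. This is
impossible, since its endomorphism ring has at most two primes above $\fl$.

In the second case, let $x_1$ and $x_2$ be the images of $x$ under the two
degeneracy maps to $X_0(\fm)$. They are linked by an isogeny of degree
$\fp$, and by Theorem~\ref{cubic} each is a branch point or a non-cuspidal
special point. At a place of $\Kb$ above $\fm$, define the {\em position} of
a point to be its distance along its edge from the vertex containing
$c_\infty$, divided by the length of the edge. Both degeneracy maps extend
to finite maps of the models in (4), respecting the two components and
mapping edges linearly onto edges. So $x_1$ and $x_2$ have the same position
at every such place. A branch point always has position $1/2$, whereas $x_e$
and $wx_e$ lie at vertices at the place $T=e$. Hence $x_1$ and $x_2$ are
both branch points or both special.

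Suppose that they are branch points. Being fixed by $w_\fm$, both modules
have endomorphism ring $A[\sqrt{c\fm}]$ for some $c\in\F_q^*$. This is the
maximal order of a field $L$ that is ramified at $\infty$ and unramified at
$\fp$. The kernel of the isogeny is therefore $\phi[\fP]$ for a split prime
$\fP$ above $\fp$. By (6), inertia at $\infty$ moves $x$, contrary to
Lemma~\ref{inertia}.

Suppose that they are special. We check that positions distinguish the
non-cuspidal special points. If $\fm$ is prime, $x_e$ and $wx_e$ meet a node
at just one root of $\fm$, namely $e^{q^2}$, and at the other roots they lie
at opposite vertices. If $\fm$ has one rational root and two conjugate roots
$e,e'$, then the conjugate points $x_e$ and $x_{e'}$ have the same position
at the rational root. This position is not $1/2$: they lie on long edges
there, and equation \eqref{xwx} with $h=0$ gives $t\leq1$. So it separates
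them from $wx_e$ and $wx_{e'}$. At $T=e$, the points $x_e$ and $wx_{e'}$
reduce to smooth points of the component $v=e$, while $wx_e$ and $x_{e'}$
reduce to the other component. If $\fm$ has three rational roots, all
special points are cusps.

It follows that $x_1=x_2$. The underlying module then has an endomorphism of
norm $\fp$, and so has complex multiplication by a quadratic field $L$. Now
$K(x_1)=\F_{q^f}(T)$, where $f=3$ if $\fm$ is prime and $f=2$ otherwise. By
(6), this field embeds over $K$ in the completion of $L$ at $\infty$. Hence
$f=2$ and $\infty$ is inert in $L$. But then every norm from $L$ has even
degree, while $\deg\fp$ is odd. This proves (b).

\smallskip

{\em Proof of (c).} There are finitely many primes of degree at most $3$. By
(a), it suffices to show for each such $\fp$ that the set $S_r$ of
non-cuspidal points in the cuspidal packet of $X_0(\fp^r)$ is empty for
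large $r$.

Fix $r_0$ such that $X_0(\fp^{r_0})$ has genus at least two. By (7),
$S_{r_0}$ is finite. A point of $S_r$ is a cyclic chain
$\phi_0\to\cdots\to\phi_r$ of isogenies of degree $\fp$, and each subchain
of length $m$ gives a point of $S_m$. For $r\geq r_0$, all the $\phi_i$
therefore belong to one finite set of isomorphism classes, independent of
$r$. When $r$ is large two of them are isomorphic, so they all have complex
multiplication by a quadratic field $L$. The exponents of $\fp$ in their
conductors are bounded by a constant $\kappa$ independent of $r$.

The chain is a geodesic in the tree of lattices at $\fp$. The exponent of
the conductor of a lattice is its distance from the set of lattices stable
under the maximal order. That set is a vertex or an edge unless $\fp$ splits
in $L$, in which case it is a line. So for large $r$, the prime $\fp$ splits
(in particular $L/K$ is separable), and a subchain of length $m=r-2\kappa$
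lies on the line. This gives a point $y=(\phi,\phi[\fP^m])$ of $S_m$.

Choose a Frobenius element $\sigma$ at $\infty$ that is non-trivial on $L$.
By (6), $\sigma y\neq y$ and $\sigma^2y=y$. Lemma~\ref{toric}(b), applied to
$y-c_\infty$, gives
$$(q+1)y\sim(q+1)\sigma y.$$
So $X_0(\fp^m)$ has gonality at most $q+1$, and (7) bounds $m$. This
finishes the proof of Theorem~\ref{composite}.

\smallskip

Finally, here is the example showing that (b) fails for $q=2$. Take
$\fn=T^4+T$. The curve has genus $8$ \cite{Ge1}, and its Atkin--Lehner group
$W$ has order $8$. Let $\phi$ be the Carlitz module of $\F_2[\sqrt T]$,
regarded as an $A$-module of rank two. The point
$x=(\phi,\phi[\sqrt{\fn}])$ is fixed by all of $W$. The ramification there
is wild, so it contributes at least $14$ to the different of
$X_0(\fn)\to X_0(\fn)/W$. There is further ramification: if
$\fm=T^3+T^2+T$, then $\sqrt{\fm}=T+(T+1)\sqrt T$ acts as a scalar on
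$\phi[T+1]$, so $w_\fm$ fixes $(\phi,\phi[\sqrt{\fm}]\oplus G)$ for all
three cyclic submodules $G$ of order $T+1$. By Riemann--Hurwitz the quotient
has genus zero. Hence $8x$ is linearly equivalent to the sum of the eight
cusps, and $x$ is a non-cuspidal point of the cuspidal packet.

\end{document}
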